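\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\d{\partial}
\def\z{\zeta}
\def\MA{\mathrm{MA}}
\let\ep=\varepsilon

\title[Residual mass with circular symmetry]
{On the residual Monge-Amp\`ere mass under circular symmetry:
a proof with two spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with the optimal constant, of the estimate of
He, Li and Xu on the residual Monge-Amp\`ere mass of a circular symmetric
plurisubharmonic function. The upper and the lower bound both come from
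one application of Stokes' theorem to smooth forms on a spherical shell.
No comparison theorem for Lelong numbers and no mixed product of currents
is used.
\end{abstract}

\maketitle

\section{Introduction}

The zero mass conjecture of Guedj and Rashkovskii predicted that an
isolated plurisubharmonic singularity with vanishing Lelong number carries
no Monge-Amp\`ere mass, see \cite{Ra16}. Li and Xia \cite{LX26} have
recently disproved it in every dimension at least two.

The prediction is correct under various extra hypotheses, see
\cite{Wi05}, \cite{Ra16}, \cite{HLX24} and \cite{DLLWZ}. One of them is
\emph{circular symmetry}. Let $\cF(B_1)$ be the family of plurisubharmonic
functions on the unit ball of $\bC^{n+1}$, $n\geq 1$, which are locally
bounded away from the origin and satisfy $u(e^{i\theta}z)=u(z)$ for all
real $\theta$. Following the work of Li \cite{Li23} in $\bC^2$,
He, Li and Xu obtained this estimate.

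\begin{theorem}[\cite{HLX23}]
\label{thm-hlx}
There is a dimensional constant $C_n\geq n+1$ such that every
$u\in\cF(B_1)$ satisfies
$$
[\nu_u(0)]^{n+1}\leq\tau_u(0)\leq 2C_n[\lambda_u(0)]^n\cdot\nu_u(0).
$$
\end{theorem}

The three invariants are the Lelong number $\nu_u(0)$, the residual mass
$\tau_u(0)$ and the maximal directional Lelong number $\lambda_u(0)$.
They are defined in Section \ref{sec-psh}.

The original proof decomposes the mass along the Hopf fibration, estimates
the resulting terms by induction, and controls the radial derivatives of a
regularization. Deng, Li, Liu, Wang and Zhou \cite{DLLWZ} replaced $2C_n$
by $1$. They add $m$ variables, combine Crofton's formula, the comparison
theorem and the log-convexity of higher Lelong numbers, and let
$m\to\infty$.

A shorter route can be assembled from the literature. Lemma 2.9 of
\cite{HLX23} bounds $u$ from below by a logarithm, and then both
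inequalities follow from Demailly's comparison theorem \cite{Dem93},
applied as in Sections 2 and 3 of \cite{Ra16}. On this route the work is
done by the comparison theorem. That theorem rests on mixed
Monge-Amp\`ere products of unbounded functions and on their continuity
under decreasing limits.

The observation of this note is that $u$ need only be compared with a
logarithm on \emph{two spheres}. Such a comparison survives
regularization and stays away from the pole of the logarithm, so the
argument can be carried out with smooth forms. It produces a single
monotone function of the radius, which measures the Monge-Amp\`ere mass on
one sphere and the Lelong number on the other. The two possible orders of
the spheres give the two sides of the estimate.

\begin{theorem}[Theorem \ref{thm-main}]
\label{thm-int}
Every $u\in\cF(B_1)$ has $\lambda_u(0)<+\infty$ and satisfies
$$
[\nu_u(0)]^{n+1}\leq\tau_u(0)\leq[\lambda_u(0)]^n\cdot\nu_u(0).
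$$
In particular, $\nu_u(0)=0$ implies $\tau_u(0)=0$.
\end{theorem}

This contains Theorem \ref{thm-hlx}. The statement is known: the upper
bound is in \cite{DLLWZ}, and the lower bound is due to Demailly
\cite{Dem93}, see also \cite{Ceg04}. Our contribution is the proof.
Its main device, gluing two functions by a maximum before applying Stokes'
theorem, is classical, and we take it from Demailly's proof of the
comparison theorem. What we remove is the theory of singular currents
around that device. The only property of $(dd^cu)^{n+1}$ that we use is
that it is the weak limit of the measures of the regularizations of $u$,
which may serve as its definition.

Section \ref{sec-psh} fixes the definitions and proves the elementary
facts that we need. Section \ref{sec-two} contains the two-sphere
inequality. In the last section we deduce the theorem and record what the
argument gives without symmetry.

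\section{Plurisubharmonic functions with circular symmetry}
\label{sec-psh}

We write $B_r$ and $S_r$ for the open ball and the sphere of radius $r$
about $0\in\bC^{n+1}$. Let $\cP(B_1)$ be the family of plurisubharmonic
functions on $B_1$ that are locally bounded on $B_1\setminus\{0\}$. Thus
$\cF(B_1)$ consists of the $S^1$-invariant members of $\cP(B_1)$. We put
$d^c:=\frac{i}{2\pi}(\bar\d-\d)$, which absorbs the factor $\pi^{-n-1}$ in
the definition of $\tau_u(0)$ in \cite{HLX23}.

\subsection{The residual mass and the Lelong number}

For $u\in\cP(B_1)$, the standard regularizations $u_\ep:=u*\rho_\ep$ are
smooth and plurisubharmonic on $B_{1-\ep}$, and they decrease to $u$ as
$\ep\downarrow0$. The Monge-Amp\`ere measure $\MA(u)$ is the weak limit of
$\MA(u_\ep)=(dd^cu_\ep)^{n+1}$, see Chapter III, \S4 of \cite{Dem}.
The residual mass is $\tau_u(0):=\MA(u)(\{0\})$.

The mean value $m_u(t)$ of $u$ on $S_{e^t}$ is convex and non-decreasing
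in $t$. Let $\nu_u^-(r)$ and $\nu_u^+(r)$ be its left and right
derivatives at $t=\log r$. We drop the sign when $u$ is smooth. Both
derivatives decrease to the Lelong number $\nu_u(0)$ as $r\downarrow0$,
and hence $m_u(t)/t\to\nu_u(0)$ as $t\to-\infty$.

Weak convergence of measures, and pointwise convergence of the convex
functions $m_{u_\ep}$ to $m_u$, give for every $r\in(0,1)$
\begin{gather}
\label{eq-lim1}
\MA(u)(B_r)\leq\liminf_{\ep\to0}\MA(u_\ep)(B_r)
\leq\limsup_{\ep\to0}\MA(u_\ep)(B_r)\leq\MA(u)(\overline{B}_r),\\
\label{eq-lim2}
\nu_u^-(r)\leq\liminf_{\ep\to0}\nu_{u_\ep}(r)
\leq\limsup_{\ep\to0}\nu_{u_\ep}(r)\leq\nu_u^+(r).
\end{gather}

For a function $v$ that is smooth near $\overline{B}_r$, both quantities
are boundary integrals:
\begin{equation}
\label{eq-flux}
\MA(v)(B_r)=\int_{S_r}d^cv\wedge(dd^cv)^n,\qquad
\nu_v(r)=\int_{S_r}d^cv\wedge(dd^c\log|z|)^n.
\end{equation}
The first identity is Stokes' theorem. For the second, note that
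$dd^c\log|z|$ and $(2r^2)^{-1}dd^c|z|^2$ have the same restriction to
$S_r$. The integral therefore equals
$\frac{n!}{2\pi^{n+1}r^{2n}}\int_{B_r}\Delta v$. By the divergence
theorem, this is the mean value of $r\d_rv$ on $S_r$.

\subsection{Maximal directional Lelong numbers}

Let $u\in\cF(B_1)$, and put $u_t(\z):=u(e^t\z)$ for $\z\in S_1$ and
$t<0$. On the complex line through $\z$, the function $u$ is subharmonic
and radial. So $u_t(\z)$ is convex and non-decreasing in $t$.

\begin{defn}[\cite{Li23}, \cite{HLX23}]
For $A>0$, set
$$
M_A(u):=\sup_{\z\in S_1}\d_t^+u_t(\z)\big|_{t=-A}.
$$
This is non-increasing in $A$, and its limit as $A\to+\infty$ is the
maximal directional Lelong number $\lambda_u(0)$.
\end{defn}

The symmetry is used only in the next lemma. Its content is known, compare
Proposition 2.8 and Lemma 2.9 of \cite{HLX23}, and we prove it in full.

\begin{lemma}
\label{lem-growth}
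Let $u\in\cF(B_1)$. Then $\lambda_u(0)<+\infty$, and
$$
\lim_{z\to0}\big(u(z)-\gamma\log|z|\big)=
\begin{cases}
+\infty & \text{if } \gamma>\lambda_u(0),\\
-\infty & \text{if } \gamma<\nu_u(0).
\end{cases}
$$
\end{lemma}

\begin{proof}
By convexity, the slope at $t=-A$ is at most
$\frac2A\big(u_{-A/2}(\z)-u_{-A}(\z)\big)$. This is bounded in $\z$, so
$M_A(u)<+\infty$. Convexity also gives
$$
u_t(\z)\geq\inf_{S_1}u_{-A}+(t+A)M_A(u)\qquad(t\leq-A).
$$
Choosing $A$ with $M_A(u)<\gamma$ proves the first case.

The second case holds for every $u\in\cP(B_1)$. Subtract a constant so
that $u\leq0$ near the origin, and fix $s\in(0,1)$. For small $z$, the
Poisson inequality on the ball of radius $|z|/s$ gives
$$
u(z)\leq\frac{1-s}{(1+s)^{2n+1}}\,m_u\Big(\log\frac{|z|}{s}\Big)
=\Big(\frac{1-s}{(1+s)^{2n+1}}\,\nu_u(0)+o(1)\Big)\log|z|.
$$
Now take $s$ so small that the coefficient of $\log|z|$ has a limit
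greater than $\gamma$.
\end{proof}

\section{The two-sphere inequality}
\label{sec-two}

In this section no symmetry is assumed.

\begin{prop}
\label{prop-two}
Let $u\in\cP(B_1)$, and let $\psi:=\gamma\log|z|+c$ with $\gamma\geq0$ and
$c\in\bR$. Suppose that $a,b\in(0,1)$ satisfy
\begin{equation}
\label{eq-cross}
u>\psi\ \text{ on } S_a,\qquad u<\psi\ \text{ on } S_b.
\end{equation}
\begin{enumerate}
\item[(i)] If $a<b$, then $\MA(u)(B_a)\leq\gamma^n\nu_u^+(b)$.
\item[(ii)] If $a>b$, then $\MA(u)(\overline{B}_a)\geq\gamma^n\nu_u^-(b)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} Condition \eqref{eq-cross} holds for $u_\ep$ when $\ep$
is small. Indeed, $u_\ep\geq u>\psi$ on $S_a$, while the open sets
$\{u_\ep<\psi\}$ increase as $\ep\downarrow0$ and cover the compact set
$S_b$. By \eqref{eq-lim1} and \eqref{eq-lim2}, we may therefore assume
that $u$ is smooth and plurisubharmonic on a ball containing both spheres.

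\textbf{Step 2.} Choose $\delta>0$ such that $|u-\psi|>\delta$ on
$S_a\cup S_b$. Take a smooth convex function $\chi$ on $\bR$ with
$\chi(x)=\max\{x,0\}$ for $|x|\geq\delta$, so that $0\leq\chi'\leq1$.
The function
$$
w:=\psi+\chi(u-\psi)
$$
is smooth away from the origin. It equals $u$ near $S_a$ and $\psi$ near
$S_b$, and
$$
dd^cw=\chi'\,dd^cu+(1-\chi')\,dd^c\psi
+\chi''\,d(u-\psi)\wedge d^c(u-\psi)\geq0.
$$
Put
$$
F(r):=\int_{S_r}d^cu\wedge(dd^cw)^n.
$$
For $0<r<R$, Stokes' theorem gives
$$
F(R)-F(r)=\int_{r<|z|<R}dd^cu\wedge(dd^cw)^n\geq0,
$$
so $F$ is non-decreasing. By \eqref{eq-flux},
$$
F(a)=\MA(u)(B_a),\qquad F(b)=\gamma^n\nu_u(b).
$$
Both assertions follow.
\end{proof}

\section{The general results}

\subsection{The main estimate}

It remains to place the two spheres.

\begin{theorem}
\label{thm-main}
Every $u\in\cF(B_1)$ has $\lambda_u(0)<+\infty$ and satisfies
\begin{equation}
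\label{eq-main}
[\nu_u(0)]^{n+1}\leq\tau_u(0)\leq[\lambda_u(0)]^n\cdot\nu_u(0).
\end{equation}
In particular, $\nu_u(0)=0$ implies $\tau_u(0)=0$.
\end{theorem}

\begin{proof}
Finiteness is part of Lemma \ref{lem-growth}. As before, write
$\psi=\gamma\log|z|+c$.

For the upper bound, fix $\gamma>\lambda_u(0)$ and $b\in(0,1)$. Choose $c$
so large that $u<\psi$ on $S_b$. By Lemma \ref{lem-growth}, $u>\psi$ on
$S_a$ for some $a<b$. Proposition \ref{prop-two}(i) gives
$\tau_u(0)\leq\gamma^n\nu_u^+(b)$. Let $b\to0$ and
$\gamma\to\lambda_u(0)$.

For the lower bound we may assume $\nu_u(0)>0$. Fix $0<\gamma<\nu_u(0)$
and $a\in(0,1)$. Choose $c$ so negative that $u>\psi$ on $S_a$. By Lemma
\ref{lem-growth}, $u<\psi$ on $S_b$ for some $b<a$. Proposition
\ref{prop-two}(ii) gives $\MA(u)(\overline{B}_a)\geq\gamma^n\nu_u(0)$.
Let $a\to0$ and $\gamma\to\nu_u(0)$.
\end{proof}

The optimality of the upper bound was pointed out in \cite{DLLWZ}.
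A standard family shows it.

\begin{example}
For integers $1\leq p\leq q$, let
$$
u:=\tfrac12\log\big(|z^0|^{2p}+|z^1|^{2q}+\cdots+|z^n|^{2q}\big).
$$
Then $\nu_u(0)=p$ and $\lambda_u(0)=q$, and $\tau_u(0)$ is the
multiplicity $pq^n$ of the map $((z^0)^p,(z^1)^q,\dots,(z^n)^q)$ at the
origin. So the upper bound in \eqref{eq-main} is attained, and for $p=q$
the lower bound is attained as well.
\end{example}

\subsection{No symmetry}

Proposition \ref{prop-two} also gives an explicit inequality of
Chern-Levine-Nirenberg type at finite radii.

\begin{cor}
Let $u\in\cP(B_1)$ and $0<a<b<1$. Then
\begin{equation}
\label{eq-cln}
\MA(u)(B_a)\leq
\left(\frac{\sup_{S_b}u-\inf_{S_a}u}{\log b-\log a}\right)^n\nu_u^+(b).
\end{equation}
Consequently, if $\kappa:=\liminf_{r\to0}\,(\inf_{S_r}u)/\log r$ is
finite, then $\tau_u(0)\leq\kappa^n\nu_u(0)$.
\end{cor}

\begin{proof}
For $\delta>0$, choose $\gamma$ and $c$ so that $\psi$ equals
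$\inf_{S_a}u-\delta$ on $S_a$ and $\sup_{S_b}u+\delta$ on $S_b$. The
maximum principle shows that $\gamma>0$. Apply Proposition
\ref{prop-two}(i) and let $\delta\to0$ to obtain \eqref{eq-cln}. For the
last assertion, let $a\to0$ along a sequence realizing $\kappa$, and then
let $b\to0$.
\end{proof}

The number $\kappa$ is at most the log truncated threshold of
\cite{DLLWZ}. For isolated singularities, we thus also recover their bound
on the residual mass in terms of that threshold and the Lelong number.
The example of \cite{LX26} shows that the hypothesis $\kappa<+\infty$
cannot be dropped from the implication
$\nu_u(0)=0\Rightarrow\tau_u(0)=0$.

\end{document}
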